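\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{osse}[teor]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fhi}{\varphi}
\newcommand{\vu}{\boldsymbol{u}}
\newcommand{\dn}{\partial_{\boldsymbol{n}}}
\newcommand{\io}{\int_\Omega}
\newcommand{\duav}[1]{\langle{#1}\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\calE}{\mathcal E}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1}~~}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\begin{document}

\title{The threshold $\sigma\log\log\sigma$ for radial chemotactic collapse\\
in a Cahn-Hilliard-Brinkman model}
\author{Claude}
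\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cahn-Hilliard-Brinkman (or Darcy) system with logarithmic potential, coupled with a
Keller-Segel equation for a nutrient $\sigma$ with chemotactic sensitivity $\chi\alpha(\sigma)$.
For radial solutions in a three-dimensional ball we determine the growth of $\alpha$ at which
blow-up begins. If $\chi\alpha(\sigma)$ is eventually below a small multiple of
$\sigma\log\log\sigma$, every strong solution is global and bounded. If it is eventually above a
large multiple of this function, and $\alpha(\sigma)/\sigma$ varies slowly, there are smooth data
of arbitrarily small nutrient mass whose solutions blow up in finite time. The singularity is a
droplet which shrinks by evaporation. It is of type~II and carries no mass. For the linear
sensitivity we prove that the concentration is bounded by a double exponential of $\chi$, and
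that values of this order are attained.
\end{abstract}

\noindent{\bf Key words:}~~Cahn-Hilliard, chemotaxis, singular potential, critical sensitivity,
finite-time blow-up.

\vspace{2mm}
\noindent{\bf AMS (MOS) subject classification:}~~35B44, 35B45, 35K35, 35Q92, 92C17.

\section{Introduction}

In the unit ball $\Omega$ of $\RR^3$ we consider the system
\begin{align}
 &\fhi_t+\vu\cdot\nabla\fhi-\Delta\mu=\ell(\ov\fhi-\fhi),\label{CH1}\\
 &\mu=-\Delta\fhi+\beta(\fhi)-\lambda\fhi-\chi\sigma,\label{CH2}\\
 &\sigma_t+\vu\cdot\nabla\sigma-\Delta\sigma+\chi\dive(\alpha(\sigma)\nabla\fhi)=0,\label{nutr}\\
 &-\varepsilon\dive(D\vu)+\vu=\nabla\pi+\mu\nabla\fhi-\chi\fhi\nabla\sigma,
   \qquad\dive\vu=0.\label{brink}
\end{align}
Here $\chi>0$ and $\ell,\lambda,\varepsilon\ge0$ are constants, $\ov\fhi$ is the spatial mean of
$\fhi$ at time zero, and
\[
 \beta(s)=\log(1+s)-\log(1-s),\qquad s\in(-1,1),
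\]
so that $\beta(s)-\lambda s$ is the derivative of the Flory-Huggins potential $F$. We impose
homogeneous Neumann conditions on $\fhi,\mu,\sigma$ and complete slip conditions on $\vu$ (only
impermeability in the Darcy case $\varepsilon=0$). In tumor growth models the order parameter
$\fhi$ distinguishes tumor from healthy tissue, $\mu$ is its chemical potential, and $\sigma$ is
the concentration of a nutrient which is drawn towards the tumor.

The coupling with $\alpha(\sigma)=\sigma$ appears in \cite{AGG}. It was analyzed by Rocca,
Schimperna and Signori \cite{RSS}, who added a logistic degradation to \eqref{nutr} in order to
exclude blow-up. Schimperna \cite{S} replaced the degradation by a growth restriction on the
sensitivity. He proved that \eqref{CH1}-\eqref{brink}, with more general source terms, has global
weak solutions in three dimensions when $\alpha(\sigma)$ grows like $\sigma^a$, $0\le a<10/11$.
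For the linear sensitivity, Giorgini, He and Wu \cite{GHW} obtained global bounded solutions in two
dimensions. In three dimensions and without flow, Lasarzik, Rocca and Schimperna \cite{LRS}
constructed global solutions in a very weak sense and local strong solutions, and proved
weak-strong uniqueness.

These works leave open which sensitivities actually produce blow-up. For the Keller-Segel system
the critical growth is $\sigma^{2/d}$ in dimension $d$ \cite{HW}, and for $d=3$ the linear
sensitivity gives finite-time blow-up of radial solutions of any mass \cite{W13}. We know of no
example of blow-up for \eqref{CH1}-\eqref{brink} in the literature.

We answer the question for radial solutions: the critical growth is $\sigma\log\log\sigma$. For
instance, let
\[
 \alpha(\sigma)=\sigma\big(\log\log(\sigma+16)\big)^a .
\]
If $a<1$, all radial strong solutions are global and bounded. If $a>1$, some of them blow up in
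finite time. Both statements hold for every $\chi>0$. If $a=1$, the first one holds for small
$\chi$ and the second one for large $\chi$.

The following observations explain the threshold and outline the proofs. We write $K$ for the size
of $\chi\alpha(\sigma)/\sigma$ at the concentrations under consideration.
\begin{itemize}
\item On small scales $\fhi$ relaxes much faster than $\sigma$, and it nearly solves an obstacle
problem. There is a saturated core where $\fhi\approx1$, and $-\Delta\fhi\approx\chi\sigma$ outside
it. The nutrient contained in the core generates no drift.
\item For large $K$, a core of radius $R$ traps the nutrient and forms a droplet with
$\sigma\gtrsim R^{-2}$. The nutrient escapes at a rate which is exponentially small in $K$. As the
droplet loses mass it shrinks, so its concentration {\sl increases}.
\item The evaporated nutrient forms a halo, which raises $\fhi$ around the droplet. The increment
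is exponentially small in $K$ each time $R$ is halved. If the increments add up to order one, the
trap disappears.
\item After $n$ halvings, $\log\log\sigma\approx\log n$. If $K=\kappa\log\log\sigma$, the increments
behave like $n^{-c\kappa}$, and the outcome depends on the convergence of their series. If
$K=\chi$, the number of halvings is exponential in $\chi$.
\end{itemize}
Several tools are classical. We use the mass accumulation function of J\"ager and Luckhaus
\cite{JL}, second moments in the spirit of Nagai \cite{Na}, Gaussian moments as in \cite{BZ}, and a
logarithmic test function of the kind introduced by Moser \cite{Mo}.

Section~\ref{sec:main} contains the statements. In Section~\ref{sec:energy} we derive the energy
estimates and describe the saturated core. Boundedness is proved in Section~\ref{sec:bound}, and
the collapsing droplet is constructed in Section~\ref{sec:coll}. The local existence theory is
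postponed to Section~\ref{sec:local}.

\section{Assumptions and main results}\label{sec:main}

We denote by $B_r$ the ball of radius $r$ centered at the origin, by $\|\cdot\|_q$ the norm of
$L^q(\Omega)$, and by $\|\cdot\|$ that of $L^2(\Omega)$. Radial functions are identified with
functions of $r=|x|$. The letters $c,C$, with or without numerical subscripts, stand for positive
constants depending at most on $\lambda$ and $\ell$. We assume that
\begin{equation}\label{hp:alpha}
 \alpha\in C^1([0,\infty)),\qquad\alpha(0)=0,\qquad\alpha'(0)>0,\qquad\alpha>0\ \text{ on }(0,\infty).
\end{equation}
The initial data $(\fhi_0,\sigma_0)$ are called {\sl admissible} if they are radial and
\begin{align*}
 &\fhi_0\in H^2(\Omega),\quad\dn\fhi_0=0,\quad|\fhi_0|<1\ \text{a.e.},\quad
   -\Delta\fhi_0+\beta(\fhi_0)\in H^1(\Omega),\\
 &\sigma_0\in C^2(\ov\Omega),\quad\dn\sigma_0=0,\quad\sigma_0>0\ \text{ in }\ov\Omega.
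\end{align*}
If $\fhi,\mu,\sigma$ are radial, the force in \eqref{brink} is a gradient, and hence $\vu=0$. For
this reason none of our statements depends on $\varepsilon\ge0$.

\begin{prop}\label{prop:local}
For admissible data there are $T_{\max}\in(0,\infty]$ and a unique maximal radial solution of
\eqref{CH1}-\eqref{brink} such that, for all $T<T_{\max}$,
\begin{align*}
 &\fhi\in H^1(0,T;H^1(\Omega))\cap L^\infty(0,T;W^{2,6}(\Omega)),\qquad\mu\in C_w([0,T];H^1(\Omega)),\\
 &\sigma\in W^{1,6}(0,T;L^6(\Omega))\cap L^6(0,T;W^{2,6}(\Omega)),\qquad\sigma>0 .
\end{align*}
In particular $\fhi,\sigma\in C([0,T];C^1(\ov\Omega))$, and \eqref{CH2} holds at every time. If
$T_{\max}<\infty$, then $\sigma$ is unbounded.
\end{prop}

From now on ``solution'' refers to this one. Our main result is the following pair of theorems, in
which $\kappa_0,\kappa_1>0$ are constants depending at most on $\lambda$ and $\ell$.

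\begin{teor}[Boundedness]\label{teo:bound}
Let \eqref{hp:alpha} hold, and let
\[
 \limsup_{s\to\infty}\frac{\chi\alpha(s)}{s\log\log s}<\kappa_0 .
\]
Then, for all admissible data, $T_{\max}=\infty$ and $\sigma\in L^\infty(\Omega\times(0,\infty))$.
\end{teor}

\begin{teor}[Collapse]\label{teo:coll}
Let \eqref{hp:alpha} hold, and let
\begin{equation}\label{hp:super}
 \liminf_{s\to\infty}\frac{\chi\alpha(s)}{s\log\log s}>\kappa_1,\qquad
 1\le\frac{s\alpha'(s)}{\alpha(s)}\le1+\frac\vartheta{\log s}\quad\text{for large }s,
\end{equation}
with some $\vartheta<1$. Then for every $\delta>0$ there are smooth admissible data with
$\|\sigma_0\|_1+\|\fhi_0\|_{H^1(\Omega)}\le\delta$ such that $T_{\max}\le\delta$. Moreover,
\begin{equation}\label{typeII}
 \lim_{t\nearrow T_{\max}}(T_{\max}-t)\|\sigma(t)\|_\infty=\infty,\qquad
 \limsup_{t\nearrow T_{\max}}\int_{B_r}\chi\sigma(t)\le\frac{Cr}{\log^{20}(e/r)}
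\end{equation}
for every $r\in(0,1]$.
\end{teor}

The linear sensitivity is covered by Theorem~\ref{teo:bound}. It is so close to the threshold,
however, that the collapse may stop only at a very large concentration. We measure the data by
\[
 Z_0:=2+\chi+\|\sigma_0\|_{C^1(\ov\Omega)}+\|-\Delta\fhi_0+\beta(\fhi_0)\|_{H^1(\Omega)}+(1-|\ov\fhi|)^{-1}.
\]

\begin{teor}[Linear sensitivity]\label{teo:lin}
Let $\alpha(s)=s$ and $\chi\ge1$. Every solution satisfies
\[
 \sup_{t\ge0}\|\sigma(t)\|_\infty\le\max\big\{Z_0^C,\ \exp(e^{C\chi})\big\}.
\]
For every sufficiently large $\chi$ there are smooth admissible data with $Z_0\le e^{100\chi}$ and
\[
 \sup_{t\ge0}\|\sigma(t)\|_\infty\ge\exp(e^{c\chi}).
\]
\end{teor}

\begin{osse}
Our results identify the critical order of growth, but the constants $\kappa_0$ and $\kappa_1$ do
not coincide. Radial symmetry is essential in the proof of Theorem~\ref{teo:bound}, and we do not
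know whether the threshold is the same without it. The second condition in \eqref{hp:super} allows
$s(\log\log s)^a$ for $a\ge0$ and $s(\log s)^a$ for $0\le a<1$. It excludes superlinear powers,
which we do not treat. The nonlinear source terms of \cite{S} are not considered either.
\end{osse}

\section{Energy estimates and the saturated core}\label{sec:energy}

Let $\calG$ be the inverse of the Neumann operator $-\Delta$ on functions of zero mean. In the rest
of the paper we write $\sigma$ for $\chi\sigma$ and $\mu$ for $\mu+\ell\calG(\fhi-\ov\fhi)$. The
system becomes
\begin{align}
 &\fhi_t=\Delta\mu,\qquad-\Delta\fhi+\beta(\fhi)=\mu+g+\sigma,\label{eq:fhi}\\
 &\sigma_t=\dive\big(\nabla\sigma-k(\sigma)\sigma\nabla\fhi\big),\label{eq:sigma}
\end{align}
where
\[
 k(s):=\chi^2\alpha(s/\chi)/s,\qquad g:=\lambda\fhi-\ell\calG(\fhi-\ov\fhi),\qquad\|g\|_\infty\le C .
\]
The integrals of $\fhi$ and $\sigma$ are conserved. We set
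\[
 \duav{f_1,f_2}:=\int_0^1f_1f_2\,r^2\,dr,\qquad M(r,t):=\int_0^{\min\{r,1\}}\sigma(s,t)s^2\,ds .
\]
For radial test functions $\psi$ of class $C^{1,1}$ in space, with compact support in $\Omega$,
\begin{equation}\label{test}
 \ddt\duav{\sigma,\psi}=\duav{\sigma,\psi_t+\Delta\psi+k(\sigma)\fhi_r\psi_r}.
\end{equation}

\step{Energy estimates.}
Let $\gamma(s):=\int_1^s(s'k(s'))^{-1}ds'$ and $\widehat\gamma(s):=\int_1^s\gamma\ge0$. The energy
\[
 \calE:=\io\Big(\frac12|\nabla\fhi|^2+F(\fhi)+\frac\ell2|\nabla\calG(\fhi-\ov\fhi)|^2
 +\widehat\gamma(\sigma)+(1-\fhi)\sigma\Big)
\]
is bounded below by $-C$ and satisfies
\[
 -\ddt\calE=\calD:=\|\nabla\mu\|^2+\io k(\sigma)\sigma|\nabla(\gamma(\sigma)-\fhi)|^2 .
\]
Put $Z:=2+|\calE(0)|+\|\sigma_0\|_1+\|\nabla\mu(0)\|+(1-|\ov\fhi|)^{-1}$. Following \cite{MZ}, we
test the elliptic equation in \eqref{eq:fhi} by $\fhi-\ov\fhi$ and use
$\beta(\fhi)(\fhi-\ov\fhi)\ge|\beta(\fhi)|/(2Z)-CZ$. This bounds $\|\beta(\fhi)\|_1$, and hence the
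mean of $\mu$. Thus
\begin{equation}\label{en1}
 \int_0^{T_{\max}}\calD\le CZ,\qquad\|\mu\|_6\le CZ^2(1+\|\nabla\mu\|).
\end{equation}
Next we differentiate the same equation in time, by difference quotients, and test by $\fhi_t$.
Since $\beta$ is monotone and $\|\fhi_t\|^2\le\|\nabla\mu\|\|\nabla\fhi_t\|$,
\[
 \frac12\ddt\|\nabla\mu\|^2+\|\nabla\fhi_t\|^2
 \le\big(\lambda\|\nabla\mu\|+\|k(\sigma)\sigma\|_\infty^{1/2}\calD^{1/2}\big)\|\nabla\fhi_t\| .
\]
Let $\tau\in(0,1]$. We integrate from a time in $[t-\tau,t]$ at which $\calD\le CZ/\tau$, or from
$0$ if $t<\tau$. This gives
\begin{equation}\label{en2}
 \|\mu(t)\|_6\le CZ^3\Big(\tau^{-1}+\sup_{[(t-\tau)_+,t]}\|k(\sigma)\sigma\|_\infty\Big)^{1/2}.
\end{equation}
Finally, testing the elliptic equation by odd powers of $\beta(\fhi)$ and of $-\beta(\fhi)_-$, and
using $\sigma\ge0$ in the second case, we have
\begin{equation}\label{ell}
 \|\fhi\|_{W^{2,6}(\Omega)}\le C(1+\|\mu\|_6+\|\sigma\|_6),\qquad
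 \|\beta(\fhi)_-\|_q\le\|\mu\|_q+C\quad(q=4,6).
\end{equation}

\step{Smoothing.}
If $\nu\ge0$ is radial, $s>0$ and $\bar s:=\max\{|x|,s\}$, then
\begin{equation}\label{balls}
 \int_{|y-x|<s}\nu\le C(s/\bar s)^2\int_{B_{2\bar s}}\nu .
\end{equation}
For $\tau\le1$ the Neumann heat kernel has a Gaussian upper bound, and
$\|\nabla e^{\tau\Delta}f\|_1\le C\tau^{-1/2}\|f\|_1$ (see \cite[Lemma~1.3]{W10}). By
\eqref{balls}, duality and Duhamel's formula we obtain, for $\tau\le\min\{1,t\}$,
\begin{align}
 &\|\sigma(t)\|_\infty\le\|e^{\tau\Delta}\sigma(t-\tau)\|_\infty
   +C\sqrt\tau\sup_{[t-\tau,t]}\|k(\sigma)\sigma\fhi_r\|_\infty,\label{sm1}\\
 &\|e^{\tau\Delta}\sigma\|_\infty\le C\tau^{-1}\sup_{r\ge\sqrt\tau}M(r)/r.\label{sm2}
\end{align}

\step{The saturated core.}
Let $S$ be larger than a suitable constant $C$. We call a time $t$ {\sl $S$-controlled} if
\[
 Z\le S^{0.0001},\qquad\|\sigma(t)\|_\infty\le S,\qquad\|\mu(t)\|_6\le S^{0.501}.
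\]
At such a time we set $\rho:=S^{-0.49}$ and $E:=\|\mu\|_6+\log S$. The {\sl core radius} and the
mass outside the core are
\[
 r_c:=\max\{r\in[0,\rho]:\ \fhi(r)\ge1-S^{-6}\},\qquad N(r):=(M(r)-M(r_c))_+,
\]
with $r_c:=0$ if the set is empty. Note that $\sigma N=r^{-2}NN_r$.

\begin{lemm}\label{lem:core}
At an $S$-controlled time,
\begin{align}
 &|\fhi_r|\le C(r^{-1}+Er^{1/2}),\qquad|\fhi_r|\le C/\min\{r,\rho\}&&\text{for }0<r\le1,\label{core1}\\
 &|\fhi_r+r^{-2}N|\le S^{0.48},\qquad N\le Cr&&\text{for }0<r\le\rho.\label{core2}
\end{align}
\end{lemm}

\begin{proof}
Let $U:=1-\fhi\in[0,2]$, extended to $\RR$ by even reflections. Since
$\|\sigma\|_6\le S^{5/6}Z^{1/6}$, by \eqref{ell} both $\|\Delta U\|_6$ and the $C^{1/2}$ seminorm
of $U_r$ are at most $S^{0.834}$. Choosing $h$ suitably in
$0\le U(r)+hU_r(r)+S^{0.834}|h|^{3/2}$ we get the Glaeser-type inequality
\begin{equation}\label{glae}
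 |U_r|\le2U^{1/3}S^{0.556}.
\end{equation}
In particular $|U_r|\le S^{-1}$ outside $\mathcal O:=\{U>S^{-6}\}$. In $\mathcal O$ we have
$\beta(\fhi)\le C\log S$. Hence $Q:=r^2U_r$ satisfies, by \eqref{ell},
\begin{equation}\label{Q}
 Q_r=r^2(\sigma+w)\ \text{ in }\mathcal O,\qquad\|w\|_{L^6(\mathcal O)}\le CE .
\end{equation}

Let $0<h\le r/2$, and suppose that $|U_r(r)|$ exceeds a large multiple of $h^{-1}+Eh^{1/2}$. Then
$r\in\mathcal O$. We move from $r$, by at most $h$, in the direction in which $U$ increases. While
$U$ increases we stay in $\mathcal O$, and the term $\sigma\ge0$ in \eqref{Q} can only increase
$|Q|$. The term $w$ changes $Q$ by at most $CE(r^2h)^{5/6}\le CEr^2h^{1/2}$. So $U_r$ keeps its
sign and at least one fifth of its size. This contradicts either $U\le2$ or $U_r(1)=0$. The choices
$h=r/2$ and $h=\min\{r,\rho\}/2$ give \eqref{core1}, because $E\rho^{3/2}\le2S^{-0.234}$.

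For $r_c<r\le\rho$, integration of \eqref{Q} from $r_c$ gives
$|U_r-r^{-2}N|\le S^{-1}+CEr^{1/2}\le S^{0.48}$. On a component of $\mathcal O\cap[0,r_c]$,
integration from the left endpoint gives $U_r\ge-S^{-1}-CEr^{1/2}$, and $U=S^{-6}$ at the right
endpoint if $r_c>0$. Hence $U\le CS^{-0.234}$ on $(0,r_c]$, and \eqref{glae} yields
$|U_r|\le CS^{0.478}$ there. This proves the first bound in \eqref{core2}. The second one follows
from it and \eqref{core1}.
\end{proof}

The next estimate also controls the mass inside the core. We write
$G_\tau(r):=\tau^{-3/2}e^{-r^2/4\tau}$.

\begin{lemm}\label{lem:morrey}
Let $0\le t_1-t_0\le1$ and $K\ge1$. Suppose that all times in $[t_0,t_1]$ are $S$-controlled and
that $k(\sigma)\le K$ there. Then, for $0<s\le1/2$,
\[
 M(s,t_1)\le Cs^3\duav{\sigma(t_0),G_{s^2+t_1-t_0}}+CKs\big(1+sZ^5\log^2S\big).
\]
\end{lemm}

\begin{proof}
In \eqref{test} we take $\psi=\zeta G_\tau$, where $\tau=s^2+t_1-t$ and $\zeta$ is a nonincreasing
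cutoff equal to $1$ on $[0,1/2]$. Then $\psi_t+\Delta\psi\le C$, $\psi_r\le0$, and
\[
 |\psi_r|\le C\tau^{-2}e^{-r^2/8\tau},\qquad|(r^{-2}\psi_r)_r|\le Cr^{-2}\tau^{-5/2}e^{-r^2/8\tau}.
\]
In the notation of the previous proof, the drift term is at most $K\int\sigma Q_+|\psi_r|\,dr$. We
use \eqref{Q} and \eqref{core1} in $\mathcal O$, and $|Q|\le r^2/S$ outside $\mathcal O$, to write
\[
 \sigma Q_+\le r^{-2}Q_rQ_++\widetilde w\,(r+Er^{5/2}),\qquad\|\widetilde w\|_6\le CE .
\]
Here $\widetilde w=C|w|$ in $\mathcal O$ and $\widetilde w=1+|\Delta U|/S$ elsewhere. Integrating
by parts and using \eqref{core1},
\[
 \int r^{-2}Q_rQ_+|\psi_r|\,dr\le\frac12\int Q^2|(r^{-2}\psi_r)_r|\,dr\le C(\tau^{-2}+E^2\tau^{-1/2}).
\]
By H\"older's inequality the term with $\widetilde w$ contributes at most
$C(E\tau^{-5/4}+E^2\tau^{-1/2})$, which has the same bound. Therefore
\[
 \ddt\duav{\sigma,\psi}\le CZ+CK(\tau^{-2}+E^2/s).
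\]
By \eqref{en1}, $\int_{t_0}^{t_1}E^2\le CZ^5\log^2S$. Since
$M(s,t_1)\le Cs^3\duav{\sigma,\psi}(t_1)$, integration in time concludes the proof.
\end{proof}

\section{Entropy-type estimate and boundedness}\label{sec:bound}

The upper bounds in Theorems~\ref{teo:bound} and~\ref{teo:lin} both come from the following
statement.

\begin{prop}\label{prop:bound}
There is $C_0$ with the following property. If $K\ge1$,
\[
 S\ge\max\big\{(Z+\|\sigma_0\|_\infty)^{C_0},\ \exp(e^{C_0K})\big\},
\]
and $k\le K$ on $[0,S]$, then $\sigma<S$ on $\ov\Omega\times[0,T_{\max})$.
\end{prop}

We argue by contradiction, and let $T$ be the first time at which $\|\sigma\|_\infty=S$. The
constant $C_0$ is chosen last. In particular $S$ is large and $K\le\log S$. By \eqref{en2}, all
times in $[0,T]$ are $S$-controlled. Lemma~\ref{lem:morrey} with $t_0=(t_1-1)_+$ then gives, on
$[0,T]$,
\begin{equation}\label{morrey}
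 M(r)\le CKr\ \text{ for }r\le\rho,\qquad M(r)\le S^{0.001}r\ \text{ for all }r .
\end{equation}
We also have $T>2\rho^2$. Indeed, while $\sigma\le S^{0.1}$, \eqref{en2} and \eqref{ell} give
$|\fhi_r|\le CS^{0.1}$. By \eqref{sm1} with $\tau=t$, the level $S^{0.1}$ cannot be reached before
time $S^{-0.3}$.

\subsection{Decay of small masses}

A small mass may still be concentrated in a droplet. The next lemma shows that such a droplet
evaporates. It is here that the exponential dependence on $K$ arises.

\begin{lemm}\label{lem:decay}
There are constants $\theta\in(0,1/4)$ and $C_1$ with the following property. Let $s\le\rho$,
$0<\eta\le e^{-C_1K}$ and $s^2\le t\le T$. If $M(s,\cdot)\le\eta s$ on $[t-s^2,t]$, then
$M(\theta s,\cdot)\le\theta^2\eta s$ on $[t-\theta^2s^2,t]$.
\end{lemm}

\begin{proof}
We put
\[
 m:=\eta s,\qquad z:=\eta^{-1}s^{-2},\qquad v:=\log_+(\sigma/z),\qquad
 \Sigma:=\int_0^sN^2r^{-2}\,dr .
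\]
Let $\Phi(\sigma):=\min\{\sigma,z\}+zv$, so that $0\le\Phi\le\sigma$ and $0\le\Phi'\le1$. Let
$\zeta$ be a standard nonincreasing cutoff, equal to $1$ on $[0,s/2]$ and supported in $[0,s)$.
Testing \eqref{eq:sigma} by $\Phi'(\sigma)\zeta$ we obtain
\begin{align}
 \ddt\duav{\Phi,\zeta}&=z\duav{v_r^2-kv_r\fhi_r,\zeta}+\duav{\Phi,\Delta\zeta}
   +\duav{k\sigma\Phi',\fhi_r\zeta_r}\nonumber\\
 &\ge\frac z2\duav{v_r^2,\zeta}-zK^2\Sigma-Cms^{-2}.\label{entr}
\end{align}
We have used Young's inequality, \eqref{core2}, the sign of $\zeta_r$, and the bounds
$KS^{0.48}\le1/s$ and $z\duav{1_{\{\sigma>z\}},\zeta}\le m$.

Given $A\ge1$, let $a$ be the largest radius in $[0,s/4]$ at which $v\ge AK$, with $a:=0$ if there
is none. Since $m=\eta^2zs^3$ and $\eta$ is small, $v$ vanishes somewhere in $[s/4,s/2]$. The
Cauchy-Schwarz inequality then gives
\[
 \duav{v_r^2,\zeta}\ge A^2K^2a .
\]
On the other hand, $N\le m$ on $[0,s]$, and by \eqref{core2}
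\[
 N(r)\le C\min\{r,a\}+\min\{m,ze^{AK}r^3\}\qquad\text{for }r\le s/4 .
\]
Hence $\Sigma\le C_2a+Cm(\eta e^{AK})^{1/3}$, with $C_2\ge1$ independent of $A$. We choose
$A^2=4C_2$. Then \eqref{entr} implies
\[
 \ddt\duav{\Phi,\zeta}\ge zK^2\big(\Sigma-Cm(\eta e^{AK})^{1/3}\big)-Cms^{-2}.
\]
Since $0\le\duav{\Phi,\zeta}\le m$, we infer
\begin{equation}\label{stress}
 \int_{t-s^2}^t\Sigma\le Cms^2(\eta e^{AK})^{1/3}.
\end{equation}

Now fix $t_1\in[t-\theta^2s^2,t]$. For $t'\in[t-s^2,t_1]$ we use \eqref{test} with
$\psi=\zeta G_{\theta^2s^2+t_1-t'}$. At the initial time $\psi\le s^{-3}$. Moreover
\[
 \psi_t+\Delta\psi\le Cs^{-5},\qquad0\le-\psi_r\le C_\theta s^{-4},\qquad
 |(r^{-2}\psi_r)_r|\le C_\theta s^{-5}r^{-2}.
\]
By \eqref{core2}, the identity $\sigma N=r^{-2}NN_r$ and an integration by parts, the drift term is
at most $C_\theta Ks^{-5}(\Sigma+S^{-0.01}m)$. With \eqref{stress} we get
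\[
 M(\theta s,t_1)\le C\theta^3m\Big(1+C_\theta K\big((\eta e^{AK})^{1/3}+S^{-0.01}\big)\Big).
\]
We choose $\theta$ with $2C\theta\le1$. Then we take $C_1$ and $C_0$ so large that the bracket is
at most $2$.
\end{proof}

\subsection{End of proof of Proposition~\ref{prop:bound}}

We first note that mass cannot leave a ball quickly. For $2s\le\rho$ the function
$\psi=(1-r^2/4s^2)_+^2$ satisfies $\Delta\psi-|\psi_r|/s\ge-7s^{-2}\psi$, while
$k\fhi_r\psi_r\ge-|\psi_r|/s$ by \eqref{core2}. So \eqref{test} yields
\begin{equation}\label{persist}
 M(2s,t)\ge c_1M(s,t')\qquad\text{for }t'\in[t-s^2,t].
\end{equation}
Let $\eta:=e^{-C_1K}$ and $\rho':=S^{-0.495}$. We claim that
\begin{equation}\label{grad}
 \|\fhi_r(t)\|_\infty\le C/\rho'\qquad\text{for all }t\in[T-\rho^2,T].
\end{equation}
By Lemma~\ref{lem:core} it is enough to prove that $N(r,t)\le Cr^2/\rho'$ for $r\le\rho'$.

Suppose first that $M(2s,t)\le c_1\eta s$ for some $s\in[\rho',\rho/2]$. By \eqref{persist} we can
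apply Lemma~\ref{lem:decay}, and then apply it again to the pairs $(\theta^js,\theta^j\eta)$. This
gives $M(r,t)\le\theta^{-2}r^2/s$ for $r\le s$, as required.

Otherwise $M(r,t)\ge c_1\eta r/2$ on $[2\rho',\rho]$. If $r_c(t)\le\rho'$, then \eqref{core2} and
\eqref{morrey} give
\[
 3\ge\int_{2\rho'}^\rho\frac N{r^2}\,dr\ge\int_{2\rho'}^\rho\frac{c_1\eta r/2-CK\rho'}{r^2}\,dr
 \ge ce^{-C_1K}\log S-CK .
\]
This is false for large $C_0$, because $\log S\ge e^{C_0K}$. Hence $r_c(t)>\rho'$ and $N=0$ on
$[0,\rho']$. The claim is proved.

Finally we apply \eqref{sm1}-\eqref{sm2} at time $T$, with $\sqrt\tau=c\rho'/K$ and $c$ small. By
\eqref{morrey} and \eqref{grad} we get $S\le CK^2S^{0.991}+S/2$, a contradiction.\qed

\step{Proof of Theorem~\ref{teo:bound}.}
Take $\kappa_0:=1/C_0$. The assumption says that $\limsup k(s)/\log\log s<1/C_0$. So, for all large
$S$, Proposition~\ref{prop:bound} applies with $K=C_0^{-1}\log\log S$. By
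Proposition~\ref{prop:local} the solution is global.\qed

\section{Construction of the collapsing droplet}\label{sec:coll}

Both lower bounds are consequences of the following statement.

\begin{prop}\label{prop:coll}
There are constants $\kappa_1,m_*>0$, depending at most on $\lambda$ and $\ell$, with the following
property. Let $0\le m_1<m_0\le m_*$ and $s_0:=1/(2m_0)$. Assume that
\begin{align}
 &1/\log s_0\le k(s)\le k(s_0)\le\tfrac1{20}\log s_0&&\text{for }0\le s\le s_0,\label{k1}\\
 &0\le k'(s)\,s\log s\le k(s)&&\text{for }s\ge s_0,\label{k2}\\
 &k(s)\ge\kappa_1\log\log s&&\text{for }s_0\le s<1/m_1.\label{k3}
\end{align}
Then there are smooth admissible data with $\|\sigma_0\|_1+\|\fhi_0\|_{H^1(\Omega)}^2\le Cm_0$ such
that
\[
 \sup\big\{\|\sigma(t)\|_\infty:\ t<\min\{T_{\max},m_0^{1/4}\}\big\}\ge m_1^{-2}.
\]
For $m_1=0$ the negative powers of $m_1$ are read as $+\infty$.
\end{prop}

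\subsection{Initial data and barriers}

A constant $c_0\in(0,1]$ will be determined in Step~1 below, independently of $b$, $B$ and
$\kappa_1$. We set
\[
 L:=10^9,\qquad b:=c_0/90,\qquad B:=2\cdot10^5/c_0,\qquad\kappa_1:=140/b,
\]
and we choose $m_*$ last, as small as needed. To a positive mass $m\in[m_1,2m_0)$ we associate
\[
 \Lambda:=\log(1/m),\qquad K:=k(1/m),\qquad R:=Lm/K,\qquad R_*:=\Lambda^2m .
\]
Here $R$ is the scale of the droplet and $R_*$ is the radius at which the halo begins. By
\eqref{k1}-\eqref{k3}, $k(s)/\log s$ is nonincreasing for $s\ge s_0$, and
\begin{equation}\label{K}
 \kappa_1\log\Lambda\le K\le\Lambda/20,\qquad Ks-K/m\le k(s)s\le3Ks\quad\text{for }s\le m^{-3}.
\end{equation}
In particular $K$ is large. Also $|m\partial_mK|\le K$ and $|m\partial_mR|\le2R$.

\step{The mass of the droplet.}
Let $H$ vanish outside $[2R,8R_*]$, and let
\[
 H:=\frac{e^{bK(r/R-2)}-1}{e^{bK}-1}\ \text{ on }[2R,3R],\qquad H:=1\ \text{ on }[3R,4R_*],
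\]
with $H:=2-r/(4R_*)$ on $[4R_*,8R_*]$. We define $\zeta=\zeta^m$ by $\zeta(0)=1$ and
$\zeta_r=-\widehat Rr^{-2}H$, where $\widehat R\in[2R,4R]$ is such that $\zeta(8R_*)=0$. Then
\begin{equation}\label{zeta}
 1-\zeta\le2H\ \text{ on }[0,4R_*],\qquad1-\zeta\ge\tfrac16\ \text{ on }[4R,1],\qquad
 |m\partial_m\zeta|\le CK1_{[2R,8R_*]}.
\end{equation}
The mass $m(t)$ of the droplet is defined implicitly by
\begin{equation}\label{defm}
 m(t)=\duav{\sigma(t),\zeta^{m(t)}},\qquad m(0)=m_0 .
\end{equation}
Unless stated otherwise, $\Lambda,K,R,R_*$ are evaluated at $m=m(t)$.

\step{Initial data.}
Let $R_0$ be the value of $R$ at $m_0$. Fix a smooth radial $\psi_0\ge0$, supported in $B_{1/2}$,
with $\duav{\psi_0,1}=1$. We take
\[
 \sigma_0:=m_0^2+m_0'R_0^{-3}\psi_0(r/R_0),
\]
where $m_0'\in(m_0/2,m_0)$ is such that \eqref{defm} holds at $t=0$. Then $m(t)\le M(1)<2m_0$. Let
$\fhi_0$ solve the Neumann problem
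\begin{equation}\label{fhi0}
 -\Delta\fhi_0+\fhi_0+\beta(\fhi_0)=\sigma_0 .
\end{equation}
By the maximum principle $0\le\beta(\fhi_0)\le\|\sigma_0\|_\infty$, so $\fhi_0$ is smooth. Moreover
\[
 0\le\fhi_0\le(1-\Delta)^{-1}\sigma_0\le Cm_0/r,\qquad\|\fhi_0\|^2_{H^1(\Omega)}\le Cm_0 .
\]
Since $\mu(0)=-\fhi_0-g(0)$, \eqref{k1} gives $Z\le C\log(1/m_0)$.

\step{Barriers.}
Let $\xi$ be a smooth nonincreasing function of $r/R$, equal to $1$ for $r\le4R$ and to $0$ for
$r\ge5R$. For $a\in[0,4R]$ we set
\[
 Y(a,t):=\duav{\sigma,(r-a)_+^2\xi},\qquad\ov Y(a,t):=\frac{7K}L(R-a+d)^3,
\]
where $d:=\big((R-a)^2+(BR/K)^2\big)^{1/2}\le4R$. With $y:=\ov Y/d^2$, direct computation gives
\begin{equation}\label{Ybar}
 \ov Y_a=-3yd,\quad\ov Y_{aa}\le12y,\quad cmK^{-6}\le y\le\frac{56Kd}L,\quad
 |m\partial_m\ov Y|\le CRyd .
\end{equation}
For the halo we set $p(r):=\log^{-20}(e/r)$, $P(r):=rp(r)$ and
\begin{align*}
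 V(r,t)&:=m^2(1+\Lambda^{-20})+\omega(t)P(r)^2+8P(R_*)^2R_*/r,\\
 \omega(t)&:=\exp\Big(m_0^{1/5}\int_0^t(1+\|\mu\|_4)^2\Big).
\end{align*}
We only consider $t\le m_0^{1/4}$. Then $1\le\omega\le2$ by \eqref{en1}. The function $\omega$ is of
class $C^1$, since $\mu$ is continuous with values in $L^4(\Omega)$.

We shall propagate the following inequalities:
\begin{align}
 &|\dot m|<m/(KR^2),\label{B1}\\
 &M^2<V\quad\text{for }R_*\le r\le1,\label{B2}\\
 &Y<\ov Y\quad\text{for }0\le a\le4R,\label{B3}\\
 &\|\sigma\|_\infty<\Lambda^7m^{-2},\label{B4}\\
 &|\fhi|<1/2\quad\text{for }R_*\le r\le1.\label{B5}
\end{align}
The last four hold at $t=0$ by the choice of the data. Steps~1 and~2 below do not use \eqref{B1}
when $t=0$. They show that \eqref{defm} has a $C^1$ solution for small times, which satisfies
\eqref{B1}.

\subsection{Propagation of the barriers}

Let $t<T_{\max}$, $t\le m_0^{1/4}$. Suppose that $m\in C^1([0,t])$ is a positive solution of
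\eqref{defm} with $m\ge m_1$, and that \eqref{B1}-\eqref{B5} hold on $[0,t)$. Their non-strict
versions then hold at time $t$. We prove that the strict ones hold as well.

\step{Step 1: size of the core.}
By \eqref{B2} and \eqref{defm},
\[
 \duav{\sigma,(1-\zeta)1_{[0,8R_*]}}=M(8R_*)-m\le m\Lambda^{-20}.
\]
Together with \eqref{zeta}, and with \eqref{B3} at $a=3R/2$, this gives
\begin{equation}\label{tail}
 M(8R_*)-M(4R)\le6m\Lambda^{-20},\qquad M(8R_*)-M(2R)\le CmK^{-6}.
\end{equation}
Putting $\widetilde P:=\min\{P,m_0\}$, and $\widetilde P:=m_0$ for $r>1$, we also have
\begin{equation}\label{halo}
 M(r)\le C(m+\widetilde P(r))\qquad\text{for all }r .
\end{equation}

By \eqref{B1}, on $[(t-2R^2)_+,t]$ the mass $m$ varies by a factor $1+O(1/K)$. Let
$S:=2\Lambda^7m^{-2}$. By \eqref{B4} and \eqref{en2} with $\tau=R^2$, all times between
$t_0:=(t-R^2)_+$ and $t$ are $S$-controlled. Moreover $\rho\ge8R_*$ and $S^{0.48}\le m^{-0.97}$.

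We apply Lemma~\ref{lem:morrey} with $s\le R$. Its first term is at most $Cs^3m/R^3$. This follows
from \eqref{halo} if $t_0>0$, and from $\|\sigma_0\|_\infty\le Cm_0/R_0^3$ if $t_0=0$. Its second
term is at most $CKs$. Hence we can fix $c_0$ so that
\begin{equation}\label{half}
 M(c_0R)\le m/2 .
\end{equation}
By \eqref{tail} and \eqref{core2}, $M(r_c)\ge M(2R)-N(2R)\ge m-Cm/K$. Thus $r_c\ge c_0R$, and
Lemma~\ref{lem:core} gives
\begin{equation}\label{grad2}
 \|\fhi_r\|_\infty\le C/R .
\end{equation}
By \eqref{B5}, $r_c<R_*$, and $\fhi$ drops by at least $1/2-S^{-6}$ between $r_c$ and $R_*$. So
\eqref{core2} implies
\begin{equation}\label{depth}
 \int_{r_c}^{R_*}Nr^{-2}\,dr\ge1/3 .
\end{equation}
Hence $N(R_*)\ge r_c/3$. By \eqref{tail} and \eqref{core2} we conclude that
\begin{equation}\label{drift}
 N(2R)\ge\frac{c_0R}4,\qquad-\fhi_r\ge\frac{c_0R}{5r^2}\quad\text{on }[2R,8R_*].
\end{equation}

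\step{Step 2: rate of evaporation.}
Differentiating \eqref{defm} we obtain
\begin{equation}\label{mdot}
 \big(1-\duav{\sigma,\partial_m\zeta}\big)\dot m=X:=\duav{\sigma,\Delta\zeta+k(\sigma)\fhi_r\zeta_r}.
\end{equation}
By \eqref{zeta} and \eqref{tail}, the coefficient of $\dot m$ is $1+O(K^{-5})$. In particular the
implicit function theorem applies to \eqref{defm}. By \eqref{tail} and \eqref{grad2},
$|X|\le CK^{-5}m/R^2$. This proves \eqref{B1}.

We need a much better lower bound. We have $\Delta\zeta=-\widehat Rr^{-2}H_r\ge0$ outside
$[2R,3R]$. On $[2R,3R]$, by \eqref{drift} and the choice of $b$,
\[
 \Delta\zeta\ge-\frac{bK}R|\zeta_r|-\frac{CKe^{-bK}}{R^2}\ge-\frac K2\fhi_r\zeta_r-\frac{CKe^{-bK}}{R^2}.
\]
Moreover $\fhi_r\zeta_r\ge0$ and $\duav{1,\fhi_r\zeta_r}\le8R$. Using \eqref{K} we get
\[
 X\ge\frac K2\duav{\sigma,\fhi_r\zeta_r}-\frac{CK^3e^{-bK}}m-C .
\]
On $[0,4R_*]$, \eqref{drift} and \eqref{zeta} give
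$K\fhi_r\zeta_r\ge c\Lambda^{-9}m^{-2}(1-\zeta)$. Also
$\duav{\sigma,(1-\zeta)1_{[0,4R_*]}}\ge(M(4R_*)-m)_+$. Finally
$CK^3e^{-bK}\le e^{-bK/2}\le\Lambda^{-70}$, by \eqref{K} and the choice of $\kappa_1$. We arrive at
\begin{equation}\label{evap}
 m\dot m\ge\Lambda^{-10}\,\frac{(M(4R_*)-m)_+}m-\Lambda^{-60}.
\end{equation}

\step{Step 3: the halo.}
Suppose that $M^2=V$ at $(r,t)$. Then $P(r)\le2m_0$, so that $r\le m_0^{1/2}$. In this range, as
$m_*\to0$,
\[
 (P^2)_r=(2+o(1))rp^2,\qquad(P^2)_{rr}=(2+o(1))p^2 .
\]
Thus $V_r(R_*)<0$. Since $M_r\ge0$, the contact cannot occur at $R_*$. Therefore
\[
 0\le2MM_r=V_r\le3\omega rp^2,\qquad2MM_{rr}\le V_{rr},\qquad2MM_t\ge V_t .
\]
In particular $\sigma=M_r/r^2\le r^{-2}$, so $k(\sigma)\le\log(1/r)\le\Lambda$ by
\eqref{k1}-\eqref{k2}. Integrating the elliptic equation over $B_r$ and using \eqref{ell}, we have
$-\fhi_r\le M/r^2+Cr^{1/4}(1+\|\mu\|_4)$. Since $M/r\le C(\Lambda^{-2}+p)$, Young's inequality gives
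\[
 -k(\sigma)\fhi_r\le\frac1{10r}+\frac r3m_0^{1/5}(1+\|\mu\|_4)^2=\frac1{10r}+\frac{r\dot\omega}{3\omega}.
\]
Now we use the equation
\[
 M_t=M_{rr}-\frac2rM_r-k(\sigma)\fhi_rM_r,
\]
which holds classically for $0<r<1$. The terms containing $\dot\omega$ cancel, and we find
\begin{equation}\label{contact}
 \dot m\,\partial_mV\le-p(r)^2+32\,p(R_*)^2(R_*/r)^3 .
\end{equation}
Here $m\le\partial_mV\le3m$ and $\Lambda^{-20}\le p(R_*)\le2\Lambda^{-20}$.

If $r\ge4R_*$, the right-hand side of \eqref{contact} is at most $-\Lambda^{-40}/2$. This
contradicts \eqref{evap}. If $r<4R_*$, it is at most $C\Lambda^{-40}$. But in this case
$M(4R_*)\ge V^{1/2}\ge m(1+\Lambda^{-20}/3)$, and by \eqref{evap} the left-hand side is at least
$\Lambda^{-30}/4$. This is again a contradiction, and \eqref{B2} follows.

\step{Step 4: confinement.}
We have $Y(0)\le50mR^2<\ov Y(0)$, and $Y(4R)<\ov Y(4R)$ by \eqref{tail}. Suppose that $Y=\ov Y$ at
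$(a,t)$ with $0<a<4R$. Then $Y_a=\ov Y_a$, $Y_{aa}\le\ov Y_{aa}$ and $Y_t\ge\ov Y_t$. By
\eqref{Ybar} and \eqref{B1} these relations give
\begin{equation}\label{touch}
 \duav{\sigma,(r-a)_+\xi}=\tfrac32yd,\qquad\duav{\sigma,1_{\{r>a\}}\xi}\le6y,\qquad Y_t\ge-y .
\end{equation}
Let $J:=\duav{\sigma,r^{-2}N(r-a)_+\xi}$. We compute $Y_t$ from \eqref{test}, using
$\Delta(r-a)_+^2\le6\cdot1_{\{r>a\}}$, \eqref{core2} and \eqref{K}:
\[
 Y_t\le36y-2KJ+9KS^{0.48}yd+CKR^3/m+CKm\Lambda^{-20}.
\]
The last term accounts for the derivatives of $\xi$, through \eqref{tail}. By \eqref{Ybar}, each of
the last three terms is at most $y$. Hence
\begin{equation}\label{J}
 KJ\le20y .
\end{equation}
Put $a':=a+d/8$, and note that $a'\ge R/8$. We distinguish two cases.

Suppose that $N(a')\ge c_0R/200$. By \eqref{touch},
$\duav{\sigma,(r-a)1_{\{r>a'\}}\xi}\ge\frac34yd$. Since $d\ge BR/K$,
\[
 KJ\ge K\,\frac{c_0R}{200\cdot25R^2}\,\frac34yd\ge30y .
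\]

Suppose instead that $N(a')<c_0R/200$. Then $a'<2R$ by \eqref{drift}. Since $r_c\ge c_0R$, the
radii $r\le a'$ contribute at most $1/200$ to \eqref{depth}. Hence $N(R_*)\ge0.32a'\ge R/25$, and
$N(2R)\ge R/30$ by \eqref{tail}. Consequently
\[
 J\ge\frac d8\,\frac1{4R^2}\int_{a'}^{2R}NN_r\,dr\ge10^{-5}d,\qquad
 KJ\ge\frac{10^{-5}L}{56}\,y>20y .
\]
Both cases contradict \eqref{J}. This proves \eqref{B3}.

\step{Step 5: the concentration.}
We apply \eqref{sm1} with $\sqrt\tau=cR/K$ and $c$ small. By \eqref{B4} and \eqref{grad2}, which
hold at earlier times too, the last term is at most $\Lambda^7m^{-2}/2$. By \eqref{sm2} and
\eqref{halo}, the first term is at most $Cm\tau^{-3/2}\le CK^6m^{-2}$. If $t<\tau$ we start from
time $0$ and use $\|\sigma_0\|_\infty\le CK^3m^{-2}$. Since $K\le\Lambda$, \eqref{B4} follows.

\step{Step 6: the halo does not saturate $\fhi$.}
With $\mathcal A:=-\Delta$ under Neumann conditions, \eqref{eq:fhi} gives
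\begin{equation}\label{duha}
 \fhi(t)=e^{-t\mathcal A^2}\fhi_0+\int_0^t\mathcal Ae^{-\tau\mathcal A^2}
 \big(\sigma+g-\beta(\fhi)\big)(t-\tau)\,d\tau .
\end{equation}
We use a standard consequence of the Gaussian heat kernel bounds \cite[Section~3]{KP}. If $f$ is an
even Schwartz function and $0<h\le1$, the kernel of $f(h\sqrt{\mathcal A})$ is bounded by
$C_fh^{-3}(1+|x-x'|/h)^{-8}$. Thus, for $j=0,1$, the kernel of $\mathcal A^je^{-\tau\mathcal A^2}$
is bounded by
\begin{equation}\label{kernel}
 Ch^{-3-2j}(1+|x-x'|/h)^{-8},\qquad h=\tau^{1/4}.
\end{equation}
Fix $x$ with $r=|x|\ge R_*$, and write $\bar h:=\max\{r,h\}$. By \eqref{evap}, $(m^2)'\ge-1$, so
$m(t-h^4)\le m+h^2$. Since $0\le\fhi_0(x')\le Cm_0/|x'|$, the first term in \eqref{duha} is bounded
at $x$ by
\[
 Cm_0/\max\{r,t^{1/4}\}\le C(\Lambda^{-2}+t^{1/4}).
\]
The bounded function $g-\beta(\fhi)1_{\{|\fhi|\le1/2\}}$ contributes at most $Ct^{1/2}$.

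It remains to consider $\nu:=\sigma+|\beta(\fhi)|1_{\{|\fhi|>1/2\}}$. We test the elliptic equation
by monotone approximations of $\sign(\fhi)1_{\{|\fhi|>1/2\}}$. By \eqref{B5} and Step~1, at each
time up to $t$,
\[
 \int_{\{|\fhi|>1/2\}}|\beta(\fhi)|\le\int_{B_{R_*}}(|\mu|+|g|+\sigma)
 \le C\big(R_*^{5/2}S^{0.501}+m\big)\le Cm .
\]
So $\int_{B_s}\nu\le C(m+\widetilde P(s))$ for all $s$, by \eqref{halo}. Note that
$\widetilde P(2s)\le3\widetilde P(s)$. We sum \eqref{kernel} over dyadic balls centered at $x$,
using \eqref{balls}, and substitute $\tau=h^4$. The contribution of $\nu$ is then at most
\[
 C\int_0^{t^{1/4}}\frac{m+h^2+\widetilde P(\bar h)}{\bar h^2}\,dh
 \le C\Big(\Lambda^{-2}+t^{1/4}+\frac{\widetilde P(r)}r+\int_0^1\frac{\widetilde P(h)}{h^2}\,dh\Big).
\]
Since $\int_0^1p(h)h^{-1}dh<\infty$, all these bounds tend to zero as $m_*\to0$, uniformly in $r$.
This proves \eqref{B5}.

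\subsection{Conclusion}

\step{End of proof of Proposition~\ref{prop:coll}.}
We show that \eqref{B1}-\eqref{B5} cannot hold for long. By \eqref{half} and \eqref{tail},
$M(2R)-M(c_0R)\ge m/3$. Since $K$ is large,
\begin{equation}\label{lower}
 \max_{[c_0R,2R]}\sigma\ge m^{-2}.
\end{equation}
The total mass is small. So there are radii $c_0R\le r_1<r_2<1$ such that $\sigma(r_1)=m^{-2}$,
$\sigma(r_2)=m^{-3/2}$, and $\sigma\ge m^{-3/2}$ in between. By \eqref{K}, the function
$\gamma(\sigma)-\fhi$ drops on $[r_1,r_2]$ by at least $\Lambda/(6K)-2\ge1$. The Cauchy-Schwarz
inequality gives
\[
 \calD\ge Km^{-3/2}r_1\ge cm^{-1/2}\ge cm_0^{-1/2}.
\]
By \eqref{en1}, this can hold on $[0,t]$ only if $t\le CZm_0^{1/2}<m_0^{1/4}/2$.

By \eqref{lower}, $m$ stays away from zero on compact subintervals of $[0,T_{\max})$. By
\eqref{mdot} and Steps~1-6, the function $m$ and the inequalities \eqref{B1}-\eqref{B5} can
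therefore be continued until either $m=m_1>0$ or $T_{\max}$ is reached. One of these events happens
before time $m_0^{1/4}$. In the first case we conclude by \eqref{lower}. In the second one $\sigma$
is unbounded, by Proposition~\ref{prop:local}.\qed

\step{Proof of Theorem~\ref{teo:coll}.}
By \eqref{hp:alpha} and \eqref{hp:super}, $k$ is positive and continuous on $[0,\infty)$, eventually
nondecreasing, unbounded, and $O(\log^\vartheta s)$. Hence \eqref{k1}-\eqref{k3} hold with $m_1=0$
for all small $m_0$. Proposition~\ref{prop:coll} gives $T_{\max}\le m_0^{1/4}$.

By \eqref{B4}, $\liminf m(t)=0$ as $t\nearrow T_{\max}$. Since $(m^2)'\ge-1$, it follows that
$m(t)^2\le T_{\max}-t$. So $\Lambda\to\infty$, and \eqref{evap} improves this to
$m(t)^2=o(T_{\max}-t)$. Now \eqref{typeII} follows from \eqref{lower} and \eqref{halo}.\qed

\step{Proof of Theorem~\ref{teo:lin}.}
Here $k\equiv\chi$, and $Z+\|\sigma_0\|_\infty\le Z_0^C$. The upper bound is
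Proposition~\ref{prop:bound} with $K=\chi$. For large $\chi$, \eqref{k1}-\eqref{k3} hold with
\[
 m_0=e^{-21\chi},\qquad m_1=\exp(-e^{\chi/\kappa_1}).
\]
The data constructed above satisfy $\|\sigma_0\|_{C^1(\ov\Omega)}\le m_0^{-4}$. By \eqref{fhi0} we
then have $Z_0\le e^{100\chi}$. In the original variables the concentration reaches
$m_1^{-2}/\chi\ge\exp(e^{\chi/\kappa_1})$.\qed

\section{Local solvability}\label{sec:local}

It remains to prove Proposition~\ref{prop:local}, by a standard fixed point argument (see
\cite{LRS} for a local existence result with linear sensitivity). We extend $k(s)s$ to an odd
function on $\RR$. We allow $\sigma_0$ to lie in the trace space $W^{5/3,6}(\Omega)$, with
$\dn\sigma_0=0$. Let $\mathcal X$ be the set of functions with initial value $\sigma_0$ whose norm in
\[
 W^{1,6}(0,T;L^6(\Omega))\cap L^6(0,T;W^{2,6}(\Omega))
\]
is at most a large number, determined by $\sigma_0$. This set is closed in
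$L^2(\Omega\times(0,T))$. It is bounded in $C([0,T];C^1(\ov\Omega))$, uniformly for $T\le1$.

Given $\widetilde\sigma\in\mathcal X$, the Cahn-Hilliard problem \eqref{eq:fhi} with
$\widetilde\sigma$ in place of $\sigma$ has a unique solution, by the theory of
\cite{KNP,MZ}. Since $\widetilde\sigma\in H^1(0,T;L^2(\Omega))$, the computations leading to
\eqref{en2} and \eqref{ell} give the stated regularity of $\fhi$ and $\mu$, with bounds uniform on
$\mathcal X$. We then solve the Neumann problem
\[
 \sigma_t-\Delta\sigma=-\dive\big(k(\widetilde\sigma)\widetilde\sigma\nabla\fhi\big),\qquad\sigma(0)=\sigma_0 .
\]
The right-hand side is bounded in $L^\infty(0,T;L^6(\Omega))$. By maximal regularity \cite{LSU},
$\sigma\in\mathcal X$ if $T$ is small.

For two elements of $\mathcal X$ we test the difference of the Cahn-Hilliard equations by
$\calG(\fhi_1-\fhi_2)$, and that of the heat equations by $\sigma_1-\sigma_2$. By the monotonicity
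of $\beta$, both $\|\fhi_1-\fhi_2\|_{L^2(0,T;H^1)}$ and $\|\sigma_1-\sigma_2\|_{L^\infty(0,T;L^2)}$
are bounded by a multiple of $\|\widetilde\sigma_1-\widetilde\sigma_2\|_{L^2(0,T;L^2)}$. So the map
is a contraction in $L^2(\Omega\times(0,T))$ for small $T$. The same estimate gives uniqueness, and
hence radial symmetry. Positivity holds because \eqref{eq:sigma} is a linear equation in divergence
form with the bounded drift $k(\sigma)\nabla\fhi$.

The function $\fhi$ is continuous in time with values in $C^1(\ov\Omega)$, while $\mu$ and
$\beta(\fhi)$ are bounded in $H^1(\Omega)$ and $L^6(\Omega)$. Passing to weak limits, we see that the
elliptic equation holds at every time and that $\mu$ is weakly continuous.

Finally, suppose that $T_{\max}<\infty$ and that $\sigma$ is bounded. Then \eqref{en2} and
\eqref{ell} bound $\fhi$ in $L^\infty(0,T_{\max};W^{2,6}(\Omega))$, and the proof of \eqref{en2}
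bounds $\mu$ in $L^\infty(0,T_{\max};H^1(\Omega))$. Linear parabolic theory bounds $\sigma(t)$ in the
trace space. The solution can then be continued beyond $T_{\max}$, a contradiction.\qed

\end{document}
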